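# Conversion of stable crystals to metastable crystals by temperature cycling: an exact threshold and selection at any solubility ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a Becker-Döring type model in which a stable and a metastable phase share monomers and incorporate their own small clusters. Katsuno and Uwaha found numerically that temperature cycling converts the stable phase to the metastable phase if the solubility ratio exceeds about 0.74 and the metastable phase starts in the majority. We prove that neither restriction is intrinsic to the model. For square-wave cycling of large crystals, with a small solubility and a deep cold stage, we obtain the phase conversion diagram in closed form. The sharp threshold of the solubility ratio is 0.019 for the cluster size and high-temperature interfacial energy used previously. With a long hot stage followed by heat pulses, every initial state is converted to almost pure metastable crystals at any solubility ratio. Without cluster incorporation, no temperature program gives a lasting metastable excess.

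## Introduction

A suspension of crystals kept at a fixed temperature ends up in its least soluble structure. If that structure is chiral, two forms are equally stable, and external driving can choose between them. Grinding does so [1], and so does temperature cycling (TC) [2].

One explanation is that crystals grow by incorporating small clusters of their own structure [3]. In a Becker-Döring (BD) model of TC, these clusters form a reservoir that transfers material from the minority to the majority [4]. For molecules that racemize in solution, a population balance model without clusters gives an exact condition for chirality conversion [5]. These theories concern two phases of equal stability.

Experiments show that a less stable phase can also be selected [6,7]. Katsuno and Uwaha [8] studied this with a two-phase BD model and integrated its equations for one square-wave temperature profile. The metastable phase won when its initial excess was above a positive critical value. It never won when the ratio $r$ of the stable to the metastable solubility was below about 0.74. We know of no analytical treatment of this conversion. Polymorph pairs typically have $r$ between about $1/2$ and 1 [9], so it is natural to ask how much metastability TC can overcome, and whether a majority is needed.

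In this paper, we answer both questions for the model of Ref. [8]. Theorem 1 gives a sharp criterion for square-wave TC in an asymptotic regime where the crystals never dissolve appreciably. Theorem 2 gives a periodic program that selects the metastable phase for every $r$ and every initial state. Theorem 3 shows that cluster exchange is necessary.

## Model

Let $n_{i,\gamma}$ be the number density of particles of size $2\le i\le N$ in the metastable ($\gamma=\mathrm m$) or stable ($\gamma=\mathrm s$) phase. The monomer density $x=n_{1,\gamma}$ is common to both phases, and
$$x+\sum_{\gamma}\sum_{i\ge2} i\,n_{i,\gamma}=1 .$$
The states therefore form a compact convex set. Particles with $i\le K$ are *clusters*, and those with $i>K$ are *crystals*. The sizes $K$ and $N$ are called $i_{\rm s}$ and $i_{\max}$ in Ref. [8].

For $1\le j\le\min(K,i/2)$, the reaction $(i-j)+(j)\rightleftharpoons(i)$ within phase $\gamma$ has the net flux
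$$\sigma_{i-j,j}\,n_{i-j,\gamma}n_{j,\gamma}-\lambda^\gamma_{i,j}n_{i,\gamma}.$$
Here $\sigma_{k,j}=(kj)^{2/3}$, except that $\sigma_{1,1}=1/2$ because new dimers are shared equally between the phases. Detailed balance gives
$$\lambda^\gamma_{i,j}=\rho_\gamma\,c\,\sigma_{i-j,j}\exp\left\{\alpha\left[1+i^{2/3}-(i-j)^{2/3}-j^{2/3}\right]\right\},\tag{1}$$
where $\rho_{\rm m}=1$ and $\rho_{\rm s}=r\in(0,1)$. The parameter $c$ is the metastable solubility, and $\alpha$ is the interfacial energy divided by $k_{\rm B}T$. The convention for the factor $1/2$ in $\lambda_{2,1}^\gamma$ affects none of the proofs.

In equilibrium $n_{i,\rm m}/n_{i,\rm s}=r^{i-1}$, so the metastable phase is disfavored at every size. Its attachment rates equal those of the stable phase, and it splits faster by the factor $1/r$.

We switch between a hot stage $(c_H,\alpha_H)$ and a cold stage $(c_L,\alpha_L)$. Ref. [8] used $K=10$, $N=1000$ and $\alpha_H=0.5$. We take the cold stage on an Arrhenius-type line. With the decreasing sequence $\delta_i=i^{2/3}-(i-1)^{2/3}$ and an integer $3\le k\le N$, we set
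$$c_L=e^{-b\alpha_L},\qquad \delta_k<b<\delta_{k-1},\tag{2}$$
where $b$ is fixed and $\alpha_L$ is large. We call this a cold stage with *sieve size* $k$.

## Analytical results & discussion

As in Ref. [8], we measure conversion by
$$\phi=\frac{M^{\rm m}-M^{\rm s}}{M^{\rm m}+M^{\rm s}},\qquad M^\gamma=\sum_{i>K}i\,n_{i,\gamma}.$$

We first simplify the cold stage. In an *ideal* cold stage, all particles with $2\le i<k$ turn into monomers at once, and no new ones form. The remaining particles undergo their allowed incorporation reactions and never split.

**Lemma.** *As $\alpha_L\to\infty$, a cold stage (2) of fixed positive duration converges to the ideal one, uniformly in the initial state. The densities with $i\ge k$ converge uniformly in time.*

*Proof.* By concavity, the square bracket in Eq. (1) is at most $\delta_i$, with equality for $j=1$. Hence all splitting rates with $i\ge k$ tend to zero, while $\ell=\min_{\gamma,\,2\le i<k}\lambda^\gamma_{i,1}\to\infty$.

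Put $Y=\sum_\gamma\sum_{2\le i<k}(i-1)n_{i,\gamma}$. Every splitting of a particle with $i<k$ lowers $Y$ by one, and all other reactions have bounded rates. Thus $\dot Y\le C-\ell Y/k$ with $C$ independent of $\alpha_L$, and
$$Y(t)\le e^{-\ell t/k}+Ck/\ell .$$
After $x$ is eliminated by mass conservation, the equations for $i\ge k$ differ from the ideal ones by $O(Y)+o(1)$. The time integral of this error tends to zero, and Gronwall's inequality completes the proof. ∎

Hot stages and ideal cold stages depend continuously on the initial state. In any fixed finite sequence of stages, we may therefore use ideal cold stages and choose $\alpha_L$ afterwards.

**Square-wave cycling.** Let the hot and the cold stage each last a time $w$, and take the sieve size $K+1$. Define the scaled surface areas
$$A_\gamma=w\sum_{i>K}i^{2/3}n_{i,\gamma}.$$
With $e_j=\exp[-\alpha_H(j^{2/3}-1)]$, define
$$g(A)=1+\sum_{j=2}^K j\,e_j\,\frac{1-e^{-j^{2/3}A}}{A},\qquad \Gamma=g(0)=\sum_{j=1}^K j^{5/3}e_j .\tag{3}$$
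Each fraction equals $j^{2/3}\int_0^1e^{-j^{2/3}At}dt$. For $K\ge2$, the function $g$ is therefore Lipschitz and decreases strictly from $\Gamma$ to 1. The outcome is decided by the sign of
$$\Delta=r\,g(A_{\rm s})-g(A_{\rm m}).\tag{4}$$

**Theorem 1.** *Fix $K\ge2$, $\alpha_H\ge0$, $r\in(0,1)$, $\Lambda>1$ and $\varepsilon\in(0,1)$. There is a $\tau_0$ such that, for every $\tau_1>\tau_0$, the following holds when we take, in this order, $w$ large, $N/w^3$ large, $c_H$ small and $\alpha_L$ large.*

*Let the initial state consist only of crystals, with sizes between $w^3/\Lambda$ and $\Lambda w^3$, and with $M^\gamma(0)\ge1/\Lambda$ for both phases. Suppose $|\Delta(0)|\ge1/\Lambda$. Then $M^{\rm m}+M^{\rm s}\ge1-\varepsilon$ during the first $\tau_1/c_H$ cycles. From cycle $\tau_0/c_H$ to cycle $\tau_1/c_H$,*
$$\phi\ge1-\varepsilon\ \text{ if }\Delta(0)>0,\qquad \phi\le-1+\varepsilon\ \text{ if }\Delta(0)<0 .$$

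*Proof.* We use ideal cold stages and write $c=c_H$ and $\eta=w^{-1}+wN^{-1/3}$. Constants in $O(\cdot)$ depend only on $K,\alpha_H,r,\Lambda$. Those in $O'(\cdot)$ may also depend on $w$ and $N$. Since $c$ is chosen later, terms $O'(c^{1/2})$ are $O(\eta)$.

*(i) Moments.* Put
$$\mu_{l,\gamma}=w^{3-l}\sum_{i>K}i^{l/3}n_{i,\gamma},$$
so that $\mu_{2,\gamma}=A_\gamma$ and $\mu_{3,\gamma}=M^\gamma\le1$. Initially $\mu_{0,\gamma}\le\Lambda$, $\mu_{4,\gamma}\le\Lambda^{1/3}$ and $A_\gamma\ge\Lambda^{-4/3}\equiv2a_0$. We work as long as
$$\mu_{0,\gamma}\le2\Lambda,\qquad A_{\rm m}+A_{\rm s}\ge a_0,\tag{5}$$
and show below that these bounds persist. By Hölder's inequality, $\mu_{1,\gamma}$ and $\mu_{2,\gamma}$ are $O(1)$.

For a crystal in the hot stage, Eq. (1) gives
$$\lambda^\gamma_{i,j}=\rho_\gamma c\,e_j\,j^{2/3}\left[i^{2/3}+O(i^{1/3})\right].\tag{6}$$
Channels with $j>i/2$ are closed. They occur only for $i<2K$ and are covered by the error term. Crystals with $i>N-K$, whose growth is restricted, contribute only $O(wN^{-1/3})=O(\eta)$ to $A_\gamma$.

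*(ii) The solution.* By Eq. (6), crystals release a mass $O(c)$ into the solution in one hot stage. Suppose that $x\le C_1c$ when this stage begins, at which time there are no clusters. Reactions among monomers and clusters then contribute only $O'(c^2)$. The cluster mass, and the total input of monomers during the cycle, are thus at most $C_2c$, with $C_2$ independent of $C_1$.

Monomers are absorbed at a rate of at least $a_0/(2w)$ in both stages. The next cycle therefore starts with $x\le(e^{-a_0}C_1+C_2)c$. Choosing $C_1=C_2/(1-e^{-a_0})$ shows by induction that all monomer and cluster densities stay $O(c)$.

It follows that the total crystal mass is $1-O(c)$ and that crystal densities change by $O'(c)$ per cycle. The number of crystals can increase only by coalescence within the solution, which gives $O'(c^2)$ per cycle. The first bound in (5) therefore persists for $\tau_1/c$ cycles.

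Now take a block of $\lceil c^{-1/2}\rceil$ cycles. Within it, the moments are constant up to $O'(c^{1/2})$. In each hot stage, the clusters with $2\le j\le K$ obey
$$w\,\dot n_{j,\gamma}=j^{2/3}A_\gamma\left(\rho_\gamma c\,e_j-n_{j,\gamma}\right)+O(c\eta),\qquad n_{j,\gamma}(0)=0 .$$
The error includes the remainders left when crystals of size at most $2K$ split. Integration gives
$$\frac1w\int_0^w\left(n_{j,\gamma}-\rho_\gamma c\,e_j\right)dt=-\rho_\gamma c\,e_j\frac{1-e^{-j^{2/3}A_\gamma}}{j^{2/3}A_\gamma}+O(c\eta).\tag{7}$$

*(iii) The crystals.* Gaining or losing a $j$-mer changes $i^{l/3}$ by
$$\pm\tfrac l3\,j\,i^{l/3-1}\left[1+O(1/i)\right].$$
The corresponding rates are $(ij)^{2/3}n_{j,\gamma}$ and Eq. (6).

For $l=2,3,4$, the error terms in these two expressions contribute $O(c\,\mu_{l-2,\gamma}/w)=O(c\eta)$ per cycle to $\mu_{l,\gamma}$. This also covers small crystals that become clusters. The growth suppressed at $i>N-K$ contributes $O(c\eta)$ for $l=2,3$, and its suppression can only lower $\mu_{4,\gamma}$.

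Let $cwX$ be the average of $\int x\,dt$ per cycle over the block, so that $X=O(1)$. Let $\delta\tau=c\lceil c^{-1/2}\rceil$ be the length of the block in the slow time $\tau=c\times(\text{number of cycles})$. Summing over $j$ with Eq. (7), we find the change over one block:
$$\frac{\delta\mu_{l,\gamma}}{\delta\tau}=\frac l3\,\mu_{l-1,\gamma}\,v_\gamma+O(\eta),\qquad v_\gamma=X-\rho_\gamma\,g(A_\gamma).\tag{8}$$
This holds for $l=2,3$, and with "$\le$" for $l=4$.

The total crystal mass changes by only $O(c)$ over the block. Equation (8) with $l=3$ then gives $A_{\rm m}v_{\rm m}+A_{\rm s}v_{\rm s}=O(\eta)$. Since $v_{\rm m}-v_{\rm s}=\Delta$,
$$v_{\rm m}=\frac{A_{\rm s}\,\Delta}{A_{\rm m}+A_{\rm s}}+O(\eta),\qquad v_{\rm s}=-\frac{A_{\rm m}\,\Delta}{A_{\rm m}+A_{\rm s}}+O(\eta).\tag{9}$$

*(iv) The outcome.* Suppose $\Delta(0)\ge1/\Lambda$. While $\Delta\ge0$, Eqs. (8) and (9) with $l=2$ give
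$$A_{\rm m}(\tau)\ge A_{\rm m}(0)-O(\eta\tau),\qquad A_{\rm s}(\tau)\le A_{\rm s}(0)+O(\eta\tau).$$
Because $g$ is decreasing and Lipschitz, $\Delta(\tau)\ge\Delta(0)-O(\eta\tau)$. For small $\eta$, induction over blocks gives $\Delta\ge1/(2\Lambda)$ and $A_{\rm m}\ge3a_0/2$ up to $\tau_1$. Thus (5) persists, and $v_{\rm s}\le-\kappa$ with a constant $\kappa>0$ depending only on $K,\alpha_H,r,\Lambda$.

Equation (8) with $l=3$ gives $M^{\rm s}(\tau')\ge M^{\rm s}(\tau)-O(\eta\tau)$ for $\tau'\le\tau$. Summing the inequality for $l=4$ over blocks then gives
$$0\le\mu_{4,\rm s}(\tau)\le\Lambda^{1/3}-\tfrac43\kappa\tau M^{\rm s}(\tau)+O\big(\eta\tau(1+\tau)\big).$$
Hence
$$M^{\rm s}(\tau)\le\frac{3\Lambda^{1/3}}{4\kappa\tau}+O\big(\eta(1+\tau)\big).$$
Taking $\tau_0=3\Lambda^{1/3}/(\kappa\varepsilon)$ and $\eta$ small proves the claim. For $\Delta(0)\le-1/\Lambda$, the same argument applies with the phases exchanged. The Lemma transfers the result to large finite $\alpha_L$. ∎

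Equation (8) shows that $\rho_\gamma g(A_\gamma)$ acts as an effective solubility. In the hot stage, a phase with a large area soon saturates the solution with its own clusters and stops losing them. A phase with a small area keeps shedding clusters, which the cold stage turns into common monomers. This is the reservoir mechanism proposed in Refs. [4,8], now in quantitative form.

**Phase conversion diagram.** Let all crystals start with the same size $L$, as in Ref. [8], and put $z=w/L^{1/3}$. Then $A_{\rm m}=z(1+\phi)/2$ and $A_{\rm s}=z(1-\phi)/2$. The critical initial excess $\phi_*$ is the solution of
$$r=\frac{g\big(z(1+\phi_*)/2\big)}{g\big(z(1-\phi_*)/2\big)}.\tag{10}$$
The right-hand side decreases strictly from 1 at $\phi_*=0$ to $g(z)/\Gamma$ at $\phi_*=1$. Near $r=1$,
$$\phi_*\simeq\frac{g(z/2)}{z\,|g'(z/2)|}\,(1-r),$$
a linear law of the kind observed in Ref. [8].

Since $1<g\le\Gamma$ and both bounds can be approached, $\Delta$ can be positive if and only if
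$$r>r_c=\left[\sum_{j=1}^Kj^{5/3}e^{-\alpha_H(j^{2/3}-1)}\right]^{-1}.\tag{11}$$
This is the sharp threshold in the regime of Theorem 1. For $K=10$ and $\alpha_H=0.5$, the sum is $52.4$, so $r_c=0.019$.

A very large excess is not needed at realistic ratios. For the same $K$ and $\alpha_H$, we have $\sum_{j=2}^{10}je_j=15.88$, which gives $g(3)<6.3$ and $g(1)>13.6$. With $z=4$, a 3:1 metastable-to-stable mixture is therefore converted at $r=1/2$.

The criterion involves areas and not masses. For any $r>r_c$ and any $\phi(0)\in(-1,1)$, we can make $A_{\rm m}$ large and $A_{\rm s}$ small by choosing fine metastable crystals and coarse stable ones. An arbitrarily small mass fraction of metastable seeds then converts the suspension. A related size effect has been observed in the growth of chiral crystals [10].

**Selection from any initial state.** To pass the threshold (11), we use the fact that a metastable crystal sheds clusters $1/r$ times faster than a stable one. If the cold stage lets these clusters survive, they become new crystals. Multiplication by secondary nucleation is familiar in chiral crystallization [11]. The advantage of fragile aggregates is known for prion strains [12], and periodic fragmentation has been studied as a way to amplify them [13].

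We take the sieve size 3. One period of the program consists of:

1. a hot stage of duration $t_0$;
2. a cold stage of duration $t_L$;
3. $\nu$ repetitions of a hot pulse of duration $u/c_H$ followed by a cold stage of duration $t_L$.

**Theorem 2.** *Let $K\ge3$, $N\ge2K$, $\alpha_H\ge0$, $r\in(0,1)$ and $\varepsilon\in(0,1/2)$. The parameters $u,t_L,c_H,\nu,\alpha_L,t_0$ can be chosen, with $c_L<c_H$ and $\alpha_L>\alpha_H$, so that for every initial state*
$$M^{\rm m}>1-\varepsilon,\qquad\phi>1-2\varepsilon$$
*at the end of every period. All solutions converge to a single periodic solution.*

The theorem includes the system size $K=10$, $N=1000$ of Ref. [8], and initial states with no metastable crystals.

*Proof.* We choose the parameters in the order listed and first use ideal cold stages. Put $h=1/c_H$, and assume $h,u\le1$. In this proof, constants depend only on $K,N,\alpha_H,r,\varepsilon$. Define
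$$p_\gamma=\sum_{i\ge3}n_{i,\gamma},\qquad D_\gamma=\sum_{i\ge3}(N-i)\,n_{i,\gamma}.$$
The density of particles with $3\le i<N$ lies between $D_\gamma/N$ and $D_\gamma$.

*(i) The long hot stage.* In the time $\theta=c_Ht$, the densities with $i\ge2$ obey
$$dn/d\theta=Fn+hQ(n).$$
The splitting matrix $F$ is independent of $h$ and is triangular with negative diagonal. The incorporation term $Q$ is bounded and Lipschitz on the state space. For small $h$, variation of constants and Gronwall's inequality show that any two solutions approach each other exponentially, uniformly in the initial states. There is thus a unique stationary state $n^*$, which attracts all states.

From $Fn^*=-hQ(n^*)$ we get $n^*=O(h)$, and so $x\ge1/2$. The rows of $F$ with $i\ge3$ form an invertible system by themselves, and $Q=O(|n|)$ in these rows. Hence $n^*_{i,\gamma}=O(h^2)$ for $i\ge3$.

The loss rates per particle are bounded. The dimer and trimer balances therefore give $Cn^*_{2,\gamma}\ge hx^2/2$ and $Cn^*_{3,\gamma}\ge hx\,n^*_{2,\gamma}$. Thus $p_\gamma$ at $n^*$ lies between two positive multiples of $h^2$, for both phases.

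*(ii) A cold stage.* Suppose that $N(p_{\rm m}+p_{\rm s})\le1-\varepsilon/4$ at its start. The numbers $p_\gamma$ cannot increase, so $x\ge\varepsilon/4$ throughout. Both monomer attachment and coalescence lower $D_\gamma$, and therefore
$$\dot D_\gamma\le-\frac{\varepsilon}{4N}D_\gamma .$$
Particles of size $N$ cannot coalesce, so $\dot p_\gamma\ge-CD_\gamma^2$. Integration gives
$$p_\gamma(0)-CD_\gamma(0)^2\le p_\gamma(t_L)\le p_\gamma(0).\tag{12}$$
The mass in sizes $i\ge3$ does not decrease, so also $p_\gamma(t_L)\ge3p_\gamma(0)/N$. Choose $t_L=(4N/\varepsilon)\ln[N^2/(3u)]$. Since $D_\gamma(0)\le Np_\gamma(0)$, the stage ends with
$$n_{2,\gamma}=0,\qquad D_\gamma\le u\,p_\gamma .\tag{13}$$
In particular, the first cold stage, started from $n^*$, ends with (13) and with $\kappa h^2\le p_\gamma\le Ch^2$ for a constant $\kappa>0$.

*(iii) A hot pulse.* Start from (13) with $p_\gamma=p^0\ge\kappa h^2$. We drop the index $\gamma$ on $p$ and $D$, and write $y=n_{2,\gamma}$.

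Splitting a particle of size $N$ raises $p$ by one if $j\ge3$ and leaves it unchanged otherwise. This occurs at the rate $\rho_\gamma B$ per particle, where
$$B=\sum_{j=3}^K\lambda^{\rm m}_{N,j}/c_H>0$$
is independent of $h$. Reactions of particles with $3\le i<N$ contribute $O(D)$, and growth of dimers contributes $O(hy)$. Therefore
$$\frac{dp}{d\theta}=\rho_\gamma Bp+O(D+hy),\qquad \frac{dy}{d\theta}\le\frac h2+Cp,\qquad \frac{dD}{d\theta}\le C(p+hy).$$

Using $D\le Np$ and $h^2\le p^0/\kappa$, Gronwall's inequality gives $p+hy\le Cp^0$ for $0\le\theta\le u$. The last two inequalities then give $hy+D\le Cup^0$. The first equation yields
$$p(u)=p^0\left[1+\rho_\gamma Bu+O(u^2)\right].$$

*(iv) Iteration.* Suppose that $N(p_{\rm m}+p_{\rm s})<1-\varepsilon/2$ before the pulse. For small $u$, step (ii) applies after it, and the loss in Eq. (12) is $O(u^2p^0)$. One pulse and one cold stage therefore restore (13) and map
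$$p_\gamma\longmapsto p_\gamma\left[1+\rho_\gamma Bu+O(u^2)\right].\tag{14}$$

Fix $u\le\varepsilon/4$ so small that both factors exceed 1 and the stable factor is at most the metastable factor to the power $(1+r)/2$. This choice is independent of $h$. The bound $p_\gamma\ge\kappa h^2$ then persists.

Let $\nu$ be the first repetition after which $N(p_{\rm m}+p_{\rm s})\ge1-\varepsilon/2$. It is finite by Eq. (14). Up to that point, $p_{\rm m}$ has grown by a factor of at most $1/(\kappa h^2)$. Hence
$$p_{\rm s}\le Ch^2(\kappa h^2)^{-(1+r)/2}=O(h^{1-r}).\tag{15}$$
For small $h$, Eqs. (13) and (15) give
$$M^{\rm m}\ge N(p_{\rm m}-D_{\rm m})\ge(1-u)\left[1-\varepsilon/2-O(h^{1-r})\right]>1-\varepsilon .$$

*(v) Finite parameters.* By the Lemma, this strict inequality holds for a large finite $\alpha_L$. By continuity, it holds for all starting states near $n^*$. For large $t_0$, step (i) brings every state into this neighborhood.

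The stages after the long hot stage form a fixed Lipschitz map, while the Lipschitz constant of the long hot stage tends to zero as $t_0\to\infty$. The period map is thus a contraction for large $t_0$, and its fixed point attracts all states. ∎

The long hot stage dissolves almost everything, and the equilibrium nuclei that remain favor the stable phase. The selection comes entirely from the pulses, which give $p_{\rm s}$ roughly proportional to $p_{\rm m}^{\,r}$. Only $O(\ln c_H)$ pulses are needed at fixed $u$.

**Necessity of clusters.** Both mechanisms rely on the exchange of clusters with crystals. We show that some such exchange is indispensable, using the maximum principle for tail densities known from the one-phase BD equations [14].

**Theorem 3.** *Let $K=1$. Let $c(t)\ge c_0>0$ and $\alpha(t)\ge0$ be bounded and piecewise continuous. Then there are $C\ge0$ and $\omega>0$ such that $M^{\rm m}-M^{\rm s}\le Ce^{-\omega t}$ for every initial state. If no metastable crystals are present initially, then $M^{\rm m}\le M^{\rm s}$ at all times.*

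*Proof.* Put $W_i=\sum_{k\ge i}(n_{k,\rm m}-n_{k,\rm s})$ for $2\le i\le N$, with $W_1=W_2$ and $W_{N+1}=0$. Then
$$\dot W_i=\sigma_{i-1,1}x\,(W_{i-1}-W_i)-\lambda^{\rm m}_{i,1}(W_i-W_{i+1})-(1-r)\lambda^{\rm m}_{i,1}n_{i,\rm s}.$$
The last term is nonpositive. The remaining linear operator has nonnegative off-diagonal coefficients, so the comparison principle applies.

Take $q=4N^{2/3}/c_0$ and $\psi_i=\sum_{k=i}^Nq^k$. Since $x\le1$ and $\lambda^{\rm m}_{i,1}\ge c_0/2$, the linear operator maps $\psi$ to a vector with components at most $-c_0q^i/4\le-\omega\psi_i$, for some $\omega>0$. Hence $W_i(t)\le C'e^{-\omega t}\psi_i$, and we may take $C'=0$ if all $W_i(0)\le0$. The identity $M^{\rm m}-M^{\rm s}=W_2+\sum_{i\ge2}W_i$ finishes the proof. ∎

## Summary

We determined how far TC can reverse the order of stability in the BD model of Ref. [8]. For square-wave cycling of large crystals, the phase with the lower effective solubility $\rho_\gamma g(A_\gamma)$ wins. This gives the phase boundary (10), the sharp threshold (11), and conversion from an arbitrarily small mass fraction of metastable seeds. A periodic program with heat pulses removes every restriction on the solubility ratio and the initial state, and it has a globally attracting periodic solution. With monomer exchange alone, no program maintains a metastable excess.

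Theorems 1 and 2 require a sufficiently deep cold stage, so they do not cover the particular temperatures simulated in Ref. [8] and do not contradict the value 0.74 found there. Theorem 1 holds for an arbitrarily large but finite multiple of the conversion time. Theorem 2 holds for all time, but it passes through almost complete dissolution and uses the finite maximum size of the model. Its extension to $N=\infty$, and to $K=2$, remains open.
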